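\documentclass[11pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}

\title{On the ordinariness of indigenous bundles under finite covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. Mochizuki asked whether a nilpotent ordinary indigenous bundle in characteristic $p$ stays ordinary on finite log \'etale covers. Hoshi gave a negative answer for $p=3$. We show that the answer is negative for every $p$, every pointed stable curve and every such bundle. For a smooth curve and a prime $\ell$, ordinariness survives on all Galois covers of $\ell$-power degree precisely when $\ell=p$; otherwise its failure grows at least like a power of the degree along suitable covers. On a generic curve, this growth cannot be achieved by abelian \'etale covers.
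\end{abstract}

\maketitle

\section{Introduction}

The uniformization of a hyperbolic Riemann surface by the upper half plane gives it a distinguished projective structure. The algebraic counterpart of a projective structure, called an \emph{indigenous bundle}, makes sense in odd characteristic too. It is the basic object of Mochizuki's $p$-adic Teichm\"uller theory \cite{Mo96,Mo99}, where the uniformizing structure is replaced by the bundles that satisfy the following two conditions.

\begin{definition*}
Let $P$ be an indigenous bundle on a hyperbolic curve $X$ in characteristic $p>2$, and let $\tau$ be the logarithmic tangent bundle of $X$. Then $P$ is called
\begin{itemize}
\item \emph{nilpotent} if its $p$-curvature is nilpotent;
\item \emph{ordinary} if the $p$-linear endomorphism of $H^1(X,\tau)$ induced by its $p$-curvature is bijective.
\end{itemize}
We call the dimension of the kernel of this endomorphism the \emph{defect} of $P$, and write it $\delta(P)$.
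\end{definition*}

The moduli stack of curves of type $(g,r)$ with a nilpotent indigenous bundle is finite and flat over $\mathcal M_{g,r}$, and the ordinary bundles form the locus where it is \'etale. On this locus Mochizuki constructs canonical liftings to the Witt vectors, analogous to those of Serre and Tate \cite[Chapters II and III]{Mo96}. Over the complex numbers, uniformization is compatible with passing to a finite unramified cover. To compare the canonical liftings of a curve and of a cover, one first needs the pulled back bundle to be ordinary. This is the subject of one of the basic questions listed in \cite[Introduction, \S2.1]{Mo99}.

\begin{question}
Let $P$ be a nilpotent ordinary indigenous bundle on a pointed stable curve $X$, and let $f:Y\to X$ be a connected finite log \'etale cover. Is $f^*P$ ordinary?
\end{question}

The closest earlier result is due to Hoshi \cite{Ho}. For $p=3$ and $X$ smooth without marked points, he proved that every such $P$ becomes non-ordinary on some \'etale cover. His argument rests on a description of these bundles by Cartier operators that is specific to characteristic three. We know of no corresponding result for $p\geq5$. The parallel question for Jacobians is well understood: Raynaud \cite{Ra00} showed that every curve of genus at least two has a non-ordinary \'etale cover, whereas the abelian \'etale covers of a generic curve are ordinary by work of Nakajima \cite{Na} and Zhang \cite{Zh}. Wakabayashi \cite{Wa} has studied cyclic covers of generic curves in the related setting of dormant opers.

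We answer the question in all odd characteristics. Our main result also determines which primes are responsible for the loss of ordinariness. By an \emph{$\ell$-cover} we mean a connected Galois log \'etale cover whose degree is a power of the prime $\ell$.

\begin{theorem*}[combining Theorems \ref{thm:ram}, \ref{thm:et} and Proposition \ref{prop:p}]
Let $P$ be a nilpotent ordinary indigenous bundle on a smooth hyperbolic curve of type $(g,r)$, and let $\ell$ be a prime. Then $P$ stays ordinary on every $\ell$-cover if, and only if, $\ell=p$. More precisely, for $\ell\neq p$:
\begin{itemize}
\item if $r\geq1$, there are $c>0$ and $\ell$-covers $f$ of arbitrarily large degree with $\delta(f^*P)\geq c\deg f$;
\item if $g\geq2$, there are \'etale $\ell$-covers $f$ of arbitrarily large degree with $\delta(f^*P)\geq(\deg f)^{1/3}$.
\end{itemize}
\end{theorem*}

The first estimate compares the dimensions of eigenspaces, as in the bounds for the $p$-rank of ramified covers \cite{Bo}. For \'etale covers these dimensions are all equal, so another argument is needed. We write the defect as the number of independent sections of a vector bundle of Euler characteristic zero. We then follow the strategy of Raynaud \cite{Ra00}, who uses theta functions to produce sections of such a bundle on a cover. In order to prescribe the prime $\ell$ and to obtain a rate of growth, we work with a combination of two theta classes on the Jacobian of an auxiliary cover.

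A gluing argument extends the negative answer to singular curves.

\begin{theorem*}[cf. Corollary \ref{cor:stable}]
Every nilpotent ordinary indigenous bundle on a pointed stable curve becomes non-ordinary on some connected finite log \'etale cover.
\end{theorem*}

The \'etale covers in our main result cannot be chosen abelian in general.

\begin{theorem*}[cf. Theorem \ref{thm:gen}]
Let $P$ be a nilpotent ordinary indigenous bundle on a generic curve of genus $g\geq2$. The defect of $P$ is bounded on abelian \'etale covers of degree prime to $p$. It vanishes on all abelian \'etale covers of degree prime to a certain integer.
\end{theorem*}

Two questions are not settled here:
\begin{itemize}
\item Does every curve carry a nilpotent ordinary indigenous bundle? This is also asked in \cite[Introduction, \S2.1]{Mo99}. Our results concern only those bundles on a cover that come from the base.
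\item Can the exponent $1/3$ be replaced by $1$?
\end{itemize}

\subsection*{Structure of the paper}
Section 2 expresses the defect in terms of a coherent sheaf. Section 3 treats covers ramified at the marked points. Section 4 treats \'etale covers and deduces the result for stable curves. Section 5 contains the cases in which ordinariness is preserved. Two known facts on Jacobians are proved in Appendix A.

\subsection*{Notation and conventions}
We work over an algebraically closed field $k$ of characteristic $p>2$, and $F$ is the absolute Frobenius. A \emph{hyperbolic curve} of type $(g,r)$ is a smooth projective connected curve $X$ of genus $g$ with a reduced divisor $D$ of degree $r$, where $2g-2+r>0$. The line bundle $\tau=\tau_X=\omega_X(D)^{-1}$ has negative degree.

A \emph{cover} is a finite morphism $f:Y\to X$ of smooth connected curves that is \'etale outside $D$ and tame along $D$. We mark on $Y$ the points above $D$, so that $\tau_Y=f^*\tau_X$. A cover is \emph{\'etale} if it is also unramified along $D$.

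For a line bundle $L$ on an abelian variety, we write $\varphi_L(x)=t_x^*L\otimes L^{-1}$, where $t_x$ is the translation by $x$. The fractional part of a rational number $a$ is $\langle a\rangle$.

\section{Preliminaries}

We recall the part of \cite[Chapters I and II]{Mo96} that we need. Only one invariant of an indigenous bundle enters our proofs, and nilpotence is never used.

\subsection{The square Hasse invariant}
An indigenous bundle $P$ on $X$ is a $\mathbb P^1$-bundle with a logarithmic connection that has nilpotent residues along $D$ and admits a section whose Kodaira--Spencer map is an isomorphism. Evaluating vertical vector fields along this section gives a surjection $\Ad(P)\to\tau$. Its composition with the $p$-curvature $F^*\tau\to\Ad(P)$ is the \emph{square Hasse invariant}
\[h_P:\tau^{\otimes p}\longrightarrow\tau.\]

\begin{definition}
For an $\OO_X$-linear map $h:\tau^{\otimes p}\to\tau$, let $\Phi_h$ be the $p$-linear endomorphism of $H^1(X,\tau)$ induced by $s\mapsto h(s^{\otimes p})$. We put $\delta(h)=\dim\ker\Phi_h$ and $\delta(P)=\delta(h_P)$.
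\end{definition}

By definition \cite[Chapter II, \S\S2--3]{Mo96}, the bundle $P$ is ordinary when $\Phi_{h_P}$ is bijective. As $k$ is perfect, this means $\delta(P)=0$.

If $f$ is a cover, then $f^*P$ is indigenous, and it is nilpotent when $P$ is. Moreover
\begin{equation}\label{eq:pull}
h_{f^*P}=f^*h_P.
\end{equation}
Indeed, $p$-curvature commutes with \'etale pullback, so the two sides agree on a dense open subset. The definitions and \eqref{eq:pull} apply equally to pointed stable curves and their log \'etale covers, with $\omega_X$ the dualizing sheaf.

\subsection{The sheaf $B_P$}
Suppose that $h_P\neq0$. Then $s\mapsto h_P(s^{\otimes p})$ is an injective $\OO_X$-linear map $\tau\to F_*\tau$. We define $B_P$ by the exact sequence
\begin{equation}\label{eq:B}
0\longrightarrow\tau\longrightarrow F_*\tau\longrightarrow B_P\longrightarrow0.
\end{equation}
It plays the role that the sheaf of locally exact differentials has in \cite{Ra82}.

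\begin{lemma}\label{lem:B}
The sheaf $B_P$ has rank $p-1$ and $\chi(B_P)=0$. For every \'etale cover $f:Y\to X$ we have
\[\delta(f^*P)=h^0(Y,f^*B_P).\]
If $P$ is ordinary, then $B_P$ is locally free.
\end{lemma}

\begin{proof}
The sheaf $F_*\tau$ has rank $p$, and its cohomology groups have the same dimensions as those of $\tau$. This gives the first assertion.

Since $H^0(X,\tau)=0$, the sequence \eqref{eq:B} identifies $H^0(X,B_P)$ with $\ker\Phi_{h_P}$. For $f$ \'etale we have $f^*F_*\tau=F_*f^*\tau$, so $f^*B_P=B_{f^*P}$ by \eqref{eq:pull}. The formula follows.

If $P$ is ordinary, then $B_P$ has no nonzero global section, and hence no torsion.
\end{proof}

Note that an ordinary bundle has $h_P\neq0$ as soon as $g\geq1$, because then $H^1(X,\tau)\neq0$.

\section{An obstruction to ordinariness on ramified covers}

In the presence of marked points, we can find covers that work for all indigenous bundles at once.

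\begin{proposition}\label{prop:ram}
Let $r\geq3$. For $n$ prime to $p$, let $f_n:Y_n\to X$ be the maximal abelian cover of exponent $n$. Its ramification index is $n$ at each point of $D$. There is $c>0$ such that, for all large $n$ and all maps $h:\tau^{\otimes p}\to\tau$,
\[\delta(f_n^*h)\geq c\deg f_n.\]
\end{proposition}

\begin{proof}
Write $D=x_1+\dots+x_r$. By Kummer theory, $k(Y_n)$ is obtained by adjoining the $n$-th roots of the elements of the finite group
\[\Gamma=\{u\in k(X)^\times: n\mid\ord_x(u)\text{ for all }x\notin D\}/k(X)^{\times n},\]
and $\deg f_n=|\Gamma|$. Put $a_i(u)=\ord_{x_i}(u)/n\in\frac1n\Z/\Z$. Since $\Pic^0(X)$ is divisible, the homomorphism $(a_1,\dots,a_r)$ maps $\Gamma$ onto the group of $r$-tuples with sum zero, which has order $n^{r-1}$. In particular each $a_i$ is surjective, which gives the ramification indices.

The decomposition of $f_{n*}\OO_{Y_n}$ into eigensheaves is
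\[f_{n*}\OO_{Y_n}=\bigoplus_{u\in\Gamma}L_u,\qquad L_u=u^{1/n}\,\OO_X\big(\lfloor\operatorname{div}(u)/n\rfloor\big).\]
Here $\deg L_u=-s(u)$, where $s(u)=\sum_i\langle a_i(u)\rangle$. Thus $H^1(Y_n,\tau_{Y_n})$ is the direct sum of the spaces $V_u=H^1(X,\tau\otimes L_u)$, and by Riemann--Roch
\[\dim V_u=3g-3+r+s(u).\]
As $h$ comes from $X$, the map $\Phi_{f_n^*h}$ sends $V_u$ into $V_{u^p}$. Therefore
\begin{equation}\label{eq:count}
\delta(f_n^*h)\geq\#\{u\in\Gamma: s(u)>s(u^p)\}.
\end{equation}

Consider the tuples $(\epsilon_1,\dots,\epsilon_r)$ of elements of $\frac1n\Z$ with
\[\frac1{2p}<\epsilon_1,\epsilon_2<\frac1p,\qquad 0<\epsilon_i<\frac1{3r}\quad(i\geq4),\qquad \sum_i\epsilon_i=1.\]
Since $p\geq3$, they satisfy $0<\epsilon_3<1$. For large $n$ there are at least $cn^{r-1}$ of them, where $c>0$ depends only on $p$ and $r$.

Suppose that $a_i(u)=-\epsilon_i$ for all $i$. Then $s(u)=r-1$. In the sum $s(u^p)=\sum_i\langle-p\epsilon_i\rangle$, the first two terms are less than $1/2$ and the others are less than $1$, so $s(u^p)<r-1$. The right hand side of \eqref{eq:count} is therefore at least $c|\Gamma|$.
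\end{proof}

\begin{theorem}\label{thm:ram}
Let $r\geq1$ and let $\ell\neq p$ be a prime. There is $c>0$ with the following property. For every large power $n$ of $\ell$, there is an $\ell$-cover $f$ of $X$, with ramification index $n$ at each point of $D$, such that $\delta(f^*h)\geq c\deg f$ for all $h:\tau^{\otimes p}\to\tau$.
\end{theorem}

\begin{proof}
For $r\geq3$ this is Proposition \ref{prop:ram}. Otherwise $g\geq1$. The maximal abelian \'etale cover $X_1\to X$ of exponent $\ell$ then has at least $\ell^{2g}\geq4$ marked points, and we apply the proposition to $X_1$. The maximal abelian cover of $X_1$ of exponent $n$ is Galois over $X$, by its maximality. So it is an $\ell$-cover of $X$.
\end{proof}

\section{An obstruction to ordinariness on \'etale covers}

We now prove the following theorem.

\begin{theorem}\label{thm:et}
Let $g\geq2$, let $P$ be an ordinary indigenous bundle on $X$, and let $\ell\neq p$ be a prime. There are \'etale $\ell$-covers $f$ of arbitrarily large degree with $\delta(f^*P)\geq(\deg f)^{1/3}$.
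\end{theorem}

The cover will be a composition $W\to Y\to Z\to X$ of three abelian \'etale covers. On $Z$ the bundle $B_P$ acquires a line subsheaf of positive degree. On $Y$ this subsheaf acquires sections after twisting by torsion line bundles. The last step trivializes the twists.

\subsection{Two theta classes on an auxiliary Jacobian}
Fix a power $d$ of $\ell$ with $d(g-1)\geq(p-1)g$, and a cyclic \'etale cover $u:Z\to X$ of degree $d$. The genus $\gamma=1+d(g-1)$ of $Z$ satisfies
\begin{equation}\label{eq:gamma}
\gamma>(p-1)g,\qquad \gamma\geq d+1.
\end{equation}
By Lemma \ref{lem:B}, the vector bundle $u^*B_P$ has rank $p-1$ and Euler characteristic zero. Lemma \ref{lem:sub} then provides a line bundle $N$ with
\begin{equation}\label{eq:N}
N\subset u^*B_P,\qquad\deg N=g.
\end{equation}

Let $J$ be the Jacobian of $Z$ and $\iota:Z\to J$ an Abel--Jacobi map. Let $\Theta$ be a line bundle defining the principal polarization of $J$. Let $\nu$ be the norm map from $J$ to the Jacobian of $X$, and let $\Xi$ be the pullback under $\nu$ of a line bundle defining the principal polarization there. Then $\Theta$ is ample, $\Xi$ is nef, and
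\[\deg\iota^*\Theta=\gamma,\qquad\deg\iota^*\Xi=dg.\]
For a power $m$ of $\ell$ with $m^2\geq\gamma$, we set
\[n=dm,\qquad L=\Theta^{gd^2}\otimes\Xi^{d(m^2-\gamma)}.\]

\begin{lemma}\label{lem:L}
The line bundle $L$ is ample and $\deg\iota^*L=n^2\deg N$. There is a constant $C$, independent of $m$, such that $\varphi_L(J[n])$ has at least $n^{2\gamma}/C$ elements.
\end{lemma}

\begin{proof}
The bundle $L$ is the product of an ample bundle and a nef one. Its degree on $Z$ is
\[gd^2\gamma+gd^2(m^2-\gamma)=gn^2.\]

Put $L_0=\Theta^{gd^2}\otimes\Xi^{-d\gamma}$. Then $L=L_0\otimes\Xi^{nm}$, so $\varphi_L$ and $\varphi_{L_0}$ agree on $J[n]$. The endomorphism $e=\varphi_\Theta^{-1}\varphi_\Xi$ of $J$ equals $u^*\circ\nu$, and hence satisfies $e^2=de$. It follows that the eigenvalues of
\[\varphi_\Theta^{-1}\varphi_{L_0}=gd^2-d\gamma e\]
are $gd^2$ and $(g-\gamma)d^2$. Both are nonzero by \eqref{eq:gamma}. So $\varphi_{L_0}$ is an isogeny, and we take for $C$ its degree.
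\end{proof}

\subsection{Torsion twists with sections}
We define $Y$ by pulling back along $\iota$ the multiplication $[n]:J\to J$. It comes with maps $\pi:Y\to Z$ and $j:Y\to J$ such that $\iota\circ\pi=[n]\circ j$. The map $\pi$ is the maximal abelian \'etale cover of $Z$ of exponent $n$. Thus $Y$ is connected and Galois over $X$, and $\Gal(Y/Z)=J[n]$ acts by translations.

The map $\iota^*:\Pic^0(J)\to\Pic^0(Z)$ is an isomorphism, and $\pi^*\iota^*\alpha=j^*\alpha^n$ for $\alpha\in\Pic^0(J)$. Consequently
\begin{equation}\label{eq:pic}
\pi^*\Pic^0(Z)=j^*\Pic^0(J),\qquad
\Lambda_0:=\pi^*\big(\Pic^0(Z)[n^2]\big)=j^*\big(\Pic^0(J)[n]\big).
\end{equation}
The kernel of $\pi^*$ is the character group of $\Gal(Y/Z)$, that is, $\Pic^0(Z)[n]$. So $\Lambda_0$ has order $n^{2\gamma}$, and $j^*$ is injective on $\Pic^0(J)[n]$. The first description of $\Lambda_0$ shows that it is stable under $\Gal(Y/X)$.

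\begin{lemma}\label{lem:T}
There is a line bundle $T$ on $Y$ such that:
\begin{enumerate}
\item[(i)] $T^{n^2}$ is trivial;
\item[(ii)] $H^0(Y,\pi^*N\otimes T)\neq0$;
\item[(iii)] $T$ has at least $n^{2\gamma}/C$ distinct conjugates under $\Gal(Y/X)$, and they lie in at most $d$ cosets of $\Lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $T=\pi^*N^{-1}\otimes j^*(L\otimes\alpha)$ for a suitable $\alpha\in\Pic^0(J)$.

\emph{Proof of (i).} We have $[n]^*L=L^{n^2}\otimes\beta$ for some $\beta\in\Pic^0(J)$. Hence
\[T^{n^2}=\pi^*\big(N^{-n^2}\otimes\iota^*L\big)\otimes j^*\big(\beta^{-1}\otimes\alpha^{n^2}\big).\]
By Lemma \ref{lem:L} and \eqref{eq:pic}, the first factor belongs to $j^*\Pic^0(J)$. As $\Pic^0(J)$ is divisible, we can choose $\alpha$ so that the product is trivial.

\emph{Proof of (ii).} The ample bundle $M=L\otimes\alpha$ on the abelian variety $J$ has a nonzero section $s$. For general $x\in J$, the section $t_x^*s$ does not vanish at a given point of $j(Y)$, so $H^0(Y,j^*t_x^*M)\neq0$. By semicontinuity this holds for every $x$. For $x=0$ it is the claim.

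\emph{Proof of (iii).} The conjugate of $T$ by $x\in J[n]$ is $T\otimes j^*\varphi_L(x)$. Lemma \ref{lem:L} and the injectivity of $j^*$ on $\Pic^0(J)[n]$ give the number of conjugates. The same formula shows that $\Gal(Y/Z)$ fixes the class of $T$ modulo $\Lambda_0$, and this subgroup has index $d$ in $\Gal(Y/X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:et}]
Let $\Lambda\subset\Pic(Y)$ be generated by $\Lambda_0$ and the conjugates of $T$. By Lemma \ref{lem:T}, it is an $\ell$-group of order at most $n^{2\gamma+2d}$. Kummer theory associates with it a connected abelian \'etale cover $w:W\to Y$ such that
\[w_*\OO_W=\bigoplus_{M\in\Lambda}M.\]
Since $\Lambda$ is stable under $\Gal(Y/X)$, the composition $f:W\to X$ is Galois. So $f$ is an \'etale $\ell$-cover, and by \eqref{eq:gamma}
\[n^{2\gamma}\leq\deg f\leq d\,n^{4\gamma+2d}\leq d\,n^{6\gamma-2}.\]

Let $B_Y$ be the pullback of $B_P$ to $Y$. By \eqref{eq:N} and Lemma \ref{lem:T}(ii), we have $H^0(Y,B_Y\otimes T)\neq0$. As $B_Y$ comes from $X$, the same is true for each conjugate of $T$. Lemma \ref{lem:B} now gives
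\[\delta(f^*P)=\sum_{M\in\Lambda}h^0(Y,B_Y\otimes M)\geq n^{2\gamma}/C.\]
For large $m$ this exceeds $d^{1/3}n^{2\gamma-2/3}$, and hence $(\deg f)^{1/3}$.
\end{proof}

\subsection{Consequences}
Ordinariness can already be lost on a cover of prime degree, for instance on an \'etale double cover.

\begin{corollary}
For every prime $\ell\neq p$, there are a cyclic \'etale cover $f$ of degree $\ell$ of smooth projective curves and a nilpotent ordinary indigenous bundle $P$ on its base such that $f^*P$ is not ordinary.
\end{corollary}

\begin{proof}
A general curve of genus two carries a nilpotent ordinary indigenous bundle \cite[Chapter II, \S3]{Mo96}. Factor a cover given by Theorem \ref{thm:et} into cyclic covers of degree $\ell$, and take the first step at which the pullback ceases to be ordinary.
\end{proof}

\begin{corollary}\label{cor:stable}
Let $P$ be an ordinary indigenous bundle on a pointed stable curve $X$ over $k$. There is a connected finite log \'etale cover $f:Y\to X$ such that $f^*P$ is not ordinary.
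\end{corollary}

\begin{proof}
If $X$ is smooth, apply Theorem \ref{thm:ram} or Theorem \ref{thm:et}. Otherwise let $X_i$ be the components of the normalization, marked at the preimages of the nodes and of the marked points. Each $X_i$ is hyperbolic, has at least one marked point, and $\tau_X$ pulls back to $\tau_{X_i}$.

Fix a prime $\ell\neq p$ and apply Theorem \ref{thm:ram} to all the $X_i$, with the same large $n$. This gives covers $Y_i\to X_i$. Take disjoint copies of them so as to reach the same total degree $q$ over every $X_i$. Above each branch of a node there are $q/n$ points, all of ramification index $n$. We glue the points above one branch to those above the other by any bijection. The result is a tame admissible cover of $X$, that is, a finite log \'etale cover after a Kummer extension of the log structure of the base. Let $f:Y\to X$ be one of its connected components.

Choose a component $Y_i$ of the normalization of $Y$. The restriction map
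\[H^1(Y,\tau_Y)\longrightarrow H^1(Y_i,\tau_{Y_i})\]
is surjective, because the normalization is an isomorphism outside a finite set. It commutes with the endomorphisms defined by the pullbacks of $h_P$. The endomorphism of the target has nonzero kernel, so it is not surjective. Hence that of the source is not surjective either.
\end{proof}

\section{Conditions for the preservation of ordinariness}

\subsection{Covers of $p$-power degree}
The next statement corresponds, for Jacobians, to a consequence of the Deuring--Shafarevich formula.

\begin{proposition}\label{prop:p}
If $P$ is ordinary and $f:Y\to X$ is a $p$-cover, then $f^*P$ is ordinary.
\end{proposition}

\begin{proof}
A tame Galois cover whose group $G$ is a $p$-group is \'etale. We may therefore assume $g\geq1$, so that $B_P$ is defined. By descent and Lemma \ref{lem:B},
\[H^0(Y,f^*B_P)^G=H^0(X,B_P)=0.\]
A nonzero representation of a $p$-group over $k$ has a nonzero fixed vector. Thus $H^0(Y,f^*B_P)=0$.
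\end{proof}

\subsection{Abelian covers of a generic curve}
We call $X$ \emph{generic} if its moduli point is the generic point of $\mathcal M_g$ in characteristic $p$. No condition is imposed on $D$.

\begin{theorem}\label{thm:gen}
Let $X$ be generic of genus $g\geq2$ and let $P$ be an ordinary indigenous bundle on $X$. There are integers $b\geq0$ and $m\geq1$, with $p\nmid m$, such that every abelian \'etale cover $f$ of $X$ satisfies:
\begin{enumerate}
\item[(i)] $\delta(f^*P)\leq b$ if $\deg f$ is prime to $p$;
\item[(ii)] $\delta(f^*P)=0$ if $\deg f$ is prime to $m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the closed subset
\[\Sigma=\{M\in\Pic^0(X):H^0(X,B_P\otimes M)\neq0\}.\]
It does not contain the origin, since $P$ is ordinary. We first show that the set $\Sigma'$ of its torsion points of order prime to $p$ is finite.

Choose a subfield $K\subset k$, finitely generated over $\overline{\mathbb F}_p$, over which $X$, $D$ and $h_P$ are defined. An automorphism of $k$ over $K$ induces an automorphism of the scheme $X$ that commutes with $F$ and preserves $\tau$ and $h_P$. So it preserves $B_P$, and hence $\Sigma$.

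As $X$ is generic, the absolute Galois group of $K$ maps onto a subgroup of some finite index $c$ in the fundamental group of $\mathcal M_g\otimes\overline{\mathbb F}_p$. For $n$ prime to $p$, this fundamental group acts on $\Pic^0(X)[n]$ through the whole of $\mathrm{Sp}_{2g}(\Z/n\Z)$, by the irreducibility theorem for curves with level structure \cite[\S5]{DM}. The symplectic group is transitive on the points of exact order $n$. Their number is
\[n^{2g}\prod_{q\mid n,\ q\text{ prime}}(1-q^{-2g})\geq n^{2g}/2.\]
If $\Sigma$ contains one such point, it therefore contains at least $n^{2g}/2c$ of them. By Lemma \ref{lem:tors}, it contains only $O(n^{2g-2})$ points killed by $n$. So $n$ is bounded, and $\Sigma'$ is finite.

Let $m$ be the least common multiple of the orders of the elements of $\Sigma'$, and put
\[b=\sum_{M\in\Sigma'}h^0(X,B_P\otimes M).\]
If $f:Y\to X$ is abelian and \'etale of degree prime to $p$, then $f_*\OO_Y$ is the direct sum of the elements of a subgroup $\Lambda\subset\Pic^0(X)$ of order $\deg f$. By Lemma \ref{lem:B},
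\[\delta(f^*P)=\sum_{M\in\Lambda\cap\Sigma'}h^0(X,B_P\otimes M)\leq b.\]
The sum is empty when $\deg f$ is also prime to $m$. This proves (i), and (ii) for degrees prime to $p$. Every abelian \'etale cover is a $p$-cover of one of degree prime to $p$, so Proposition \ref{prop:p} completes the proof of (ii).
\end{proof}

\appendix
\section{Two facts on Jacobians}

Both statements below are known. The first is a case of the theorem of Mukai and Sakai \cite{MS}. The second is the counting argument used by Raynaud in \cite{Ra82}.

\begin{lemma}\label{lem:sub}
Let $E$ be a vector bundle of rank $\rho\geq1$ with $\chi(E)=0$ on a smooth projective curve $Z$ of genus $\gamma$. If $a\geq0$ is an integer with $\rho a<\gamma$, then $E$ has a line subsheaf of degree $a$.
\end{lemma}

\begin{proof}
Suppose that $H^0(Z,E\otimes M)=0$ for all $M\in\Pic^{-a}(Z)$. Let $\mathcal P$ be a Poincar\'e bundle on $Z\times\Pic^{-a}(Z)$, normalized at a point of $Z$, and let $q$ be the second projection. Then $R=R^1q_*(E\otimes\mathcal P)$ is locally free of rank $\rho a$.

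We compute in $\ell$-adic cohomology, for a prime $\ell\neq p$. Let $\eta$ be the class of a point of $Z$ and $\theta$ the theta class. One has $c_1(\mathcal P)=-a\eta+\xi$, with $\eta\xi=0$ and $\xi^2=-2\eta\theta$. Since $\chi(E)=0$, we have $\operatorname{ch}(E)\operatorname{td}(Z)=\rho$. The Grothendieck--Riemann--Roch formula gives
\[\operatorname{ch}(R)=-q_*\big(\rho(1-a\eta+\xi-\eta\theta)\big)=\rho a+\rho\theta.\]
Hence the total Chern class of $R$ is $\exp(\rho\theta)$, and $c_\gamma(R)$ has degree $\rho^\gamma\neq0$. This is impossible for a bundle of rank less than $\gamma$.
\end{proof}

\begin{lemma}\label{lem:tors}
Let $\Sigma$ be a proper closed subset of an abelian variety $A$ of dimension $g$. Then $\#(\Sigma\cap A[n])=O(n^{2g-2})$ for $n$ prime to $p$.
\end{lemma}

\begin{proof}
Choose an effective divisor $\Delta$ containing $\Sigma$ and a very ample divisor $H$. Since $[n]$ is \'etale, the multiplicity of $[n]_*\Delta$ at the origin is at least $\#(\Sigma\cap A[n])$. This multiplicity is at most the degree
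\[[n]_*\Delta\cdot H^{g-1}=\Delta\cdot([n]^*H)^{g-1}=n^{2g-2}\,\Delta\cdot H^{g-1}.\qedhere\]
\end{proof}

\end{document}
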